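\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,enumerate}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\one}{\mathbf{1}}

\usepackage{setspace}

\begin{document}

\onehalfspace

\title{Negative Correlation in Highly Connected Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Grimmett and Winkler conjectured that any two edges are negatively correlated in a uniformly random connected spanning subgraph of a graph.
We prove this for all graphs whose edge-connectivity is at least a large constant times the logarithm of their size.
More generally, if $G$ has $m$ edges and edge-connectivity $\kappa$, and $(1-p)^\kappa\leq m^{-C}$ for an absolute constant $C$,
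then any two edges are negatively correlated in the random-cluster model on $G$ with parameters $p$ and $q\in[0,1)$.
For uniform connected subgraphs, lowering the required connectivity to $(1-\epsilon)\log_2m$ is equivalent to proving the conjecture for all graphs.
A second theorem replaces the dependence on $m$ by a weak isoperimetric condition.
It yields negative correlation of all pairs of edges in the $d$-th Cartesian power of an arbitrary connected graph, down to $p$ of order $(\ln d)/d$.
\end{abstract}

\section{Introduction}
For a connected graph $G=(V,E)$ and $\omega\subseteq E$, let $k(\omega)$ be the number of components of $(V,\omega)$.
For $p\in(0,1)$ and $q\geq0$, the \textit{random-cluster measure} $\mu=\mu_{G,p,q}$ selects $\omega$ with probability proportional to
$$p^{|\omega|}(1-p)^{|E\setminus\omega|}q^{k(\omega)-1},$$
where $0^0=1$.
For $q=0$ this is a random subgraph of $G$ conditioned to be connected,
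and $\mu_{G,1/2,0}$ is uniform on the connected spanning subgraphs.
For $q\geq1$ the edges are positively correlated, and much of the theory of the model rests on this fact \cite{grimmett}.
For $q<1$ it has been conjectured that
\begin{align}\label{nc}
	\mu[e,f\in\omega]\leq\mu[e\in\omega]\,\mu[f\in\omega]
\end{align}
for all distinct edges $e$ and $f$; see Pemantle \cite{pemantle}.
The case of uniform connected subgraphs is a conjecture of Grimmett and Winkler \cite{gw},
and Kahn \cite{kahn} stated the analogue for forests.

Inequality (\ref{nc}) holds for series-parallel graphs \cite{sw,wagner}.
On general graphs it is known up to a constant factor \cite{bh,tz3},
and there is recent work on adjacent edges \cite{adj1,adj2}.
For uniform connected subgraphs, Tang and Zhang \cite{tz1} proved it for large complete graphs,
\c{C}i\c{c}eksiz and Ravichandran \cite{cr} for all complete graphs,
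and Cao and Fu \cite{caofu} for complete bipartite graphs.
The result closest to ours is also due to Tang and Zhang \cite{tz2}.
They fix $p\in(0,1)$ and $\eta>0$ and prove (\ref{nc}), together with an asymptotic formula for the correlation,
for edges at distance at most $\rho=o(d/\ln d)$ in $d$-regular graphs with $d\rightarrow\infty$,
provided that at least
\begin{align}\label{tzcond}
	\eta|S|+\eta d\min\left\{|S|,\lceil16(\rho+2)/\eta\rceil\right\}
\end{align}
edges leave every set $S$ of at most half of the vertices.
This covers dense expanders.
It does not cover graphs of poor expansion, nor a typical pair of edges of the hypercube.
They also show that large degrees alone do not help, since the conjecture for regular graphs of large degree implies the conjecture for all graphs.

We show that large edge-connectivity does help.
Our main result makes no assumption on expansion, regularity or distances, and it allows parallel edges.

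\begin{thm}\label{main1}
Let $G$ be a connected graph with $m\geq2$ edges and edge-connectivity $\kappa$, and let $p\in(0,1)$ and $q\in[0,1)$.
If $(1-p)^\kappa\leq m^{-2000}$, then (\ref{nc}) holds for all distinct edges $e$ and $f$.
The inequality is strict if and only if $e$ and $f$ lie on a common cycle.
\end{thm}

\noindent
Thus the conjecture of Grimmett and Winkler on connected subgraphs is true for every $(4000\log_2n)$-edge-connected simple graph on $n$ vertices.
By a theorem of Mader \cite{mader}, this includes every connected vertex-transitive simple graph of degree at least $4000\log_2n$.
We do not prove the conjecture for all graphs, and we have not optimized the constants.
However, only a constant factor separates Theorem \ref{main1} from the general case.

\begin{prop}\label{optimal}
Let $\epsilon>0$, $p=\frac12$ and $q=0$.
If (\ref{nc}) holds for all connected graphs with $\kappa\geq(1-\epsilon)\log_2m$, parallel edges being allowed,
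then it holds for all connected graphs.
\end{prop}

The $d$-dimensional hypercube has edge-connectivity $d<\log_2m$, so Theorem \ref{main1} applies to it only for $p$ close to $1$.
Our second theorem does not involve the size of the graph.
Let $\delta$ and $\Delta$ be the minimum and maximum degree of $G$.
Let $h$ be the minimum of $|\partial S|/|S|$ over all $S\subseteq V$ with $1\leq|S|\leq|V|/2$, where $\partial S$ is the set of edges leaving $S$.
The distance between two edges is the smallest distance between an end of one and an end of the other.

\begin{thm}\label{main2}
Let $G$ be a connected simple graph, let $e$ and $f$ be distinct edges at distance $\rho$, and let $p\in(0,1)$ and $q\in[0,1)$.
If
$$p\,\delta\min\{1,h\}\geq12000\ln\big(\Delta(\rho+3)\big),$$
then (\ref{nc}) holds.
The inequality is strict if and only if $e$ and $f$ lie on a common cycle.
\end{thm}

\noindent
In the setting of \cite{tz2}, this removes the second summand in (\ref{tzcond})
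and raises the permitted distance from $o(d/\ln d)$ to $\exp(\Omega(d))$.
Let $H^d$ denote the $d$-th Cartesian power of a graph $H$.

\begin{coro}\label{powers}
For every connected simple graph $H$ on at least two vertices there is a constant $C_H$ such that, for $d\geq2$, $C_H\frac{\ln d}{d}\leq p<1$ and $q\in[0,1)$,
any two distinct edges of $H^d$ satisfy (\ref{nc}) strictly.
\end{coro}

\noindent
In particular, the conjecture on uniform connected subgraphs holds for all hypercubes of large dimension.
The hypothesis of Theorem \ref{main1} behaves well under contracting and adding edges, which has two further consequences.

\begin{coro}\label{sets}
Let $G$ and $q$ be as in Theorem \ref{main1}.
On the interval of all $p$ with $(1-p)^\kappa\leq m^{-4000}$,
\begin{enumerate}[(i)]
	\item $\mu[E_1\cup E_2\subseteq\omega]\leq\mu[E_1\subseteq\omega]\,\mu[E_2\subseteq\omega]$ for all disjoint $E_1,E_2\subseteq E$, and
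	\item the probability that two given vertices lie in the same component of $(V,\omega)$ is a non-decreasing function of $p$.
\end{enumerate}
\end{coro}

\section{Preliminaries}

Graphs are finite and may have parallel edges, and two parallel edges form a cycle.
We discard loops, since a loop is present independently of all other edges.
Throughout, $G=(V,E)$ is connected, with $n$ vertices, $m\geq2$ edges and edge-connectivity $\kappa$, and $x=1-p$.
We write $n(H)$ for the order of a graph $H$.
A non-empty set $S\subseteq V$ is \textit{connected} if the induced subgraph $G[S]$ is connected, and \textit{small} if $|S|\leq n/2$.
For a partition $\cP$ of $V$, let $\partial\cP$ be the set of edges joining different parts.
We call every set of this form a \textit{boundary}.
If $|\cP|\geq2$, then $|\partial\cP|\geq\kappa|\cP|/2$.
The quotient $G/\cP$ has vertex set $\cP$ and edge set $\partial\cP$.

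Let $A$ and $B$ be sets of two vertices each, not necessarily disjoint.
An $A$--$B$ \textit{linkage} consists of two disjoint paths from $A$ to $B$, where a path may be a single vertex.
An $A$--$B$ \textit{separator} is a set of vertices meeting every path from $A$ to $B$.

We use Menger's theorem, the max-flow min-cut theorem and the integrality of flow polytopes \cite{schrijver}.
We also use Harris' inequality \cite{harris}, which says that increasing functions are positively correlated under a product measure,
and the following two results.

\begin{thm}[Nash-Williams \cite{nw}, Tutte \cite{tutte}]\label{packing}
A graph has $j$ edge-disjoint spanning trees if and only if $|\partial\cP|\geq j(|\cP|-1)$ for every partition $\cP$ of its vertex set.
\end{thm}

\begin{thm}[Sauer \cite{sauer}, Shelah \cite{shelah}]\label{vc}
If $\mathcal{F}$ is a family of more than $\sum_{i<j}\binom{t}{i}$ subsets of a set of size $t$,
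then there is a set $X$ of size $j$ such that every subset of $X$ has the form $X\cap\Gamma$ with $\Gamma\in\mathcal{F}$.
\end{thm}

\noindent
Applying Theorem \ref{packing} after doubling every edge, we fix spanning trees $T_1,\ldots,T_\kappa$ of $G$ such that no edge is in more than two of them.
Every set of $t$ edges meets one of these trees in at most $2t/\kappa$ edges.
Counting cuts in this way is an idea of Karger \cite{karger}.

\begin{lemma}\label{count1}
For $L\subseteq E$ and $t\geq1$, there are at most $(|L|+1)^{5t/\kappa}$ boundaries $D\subseteq L$ with $|D|=t$.
\end{lemma}

\noindent
\textit{Proof:}
We may assume $\kappa\leq t\leq|L|$.
Let $D=\partial\cP$, and choose $i$ such that $T_i$ has $j\leq2t/\kappa$ edges in $D$.
There are $\kappa\leq(|L|+1)^{t/\kappa}$ choices for $i$ and at most $(|L|+1)^{2t/\kappa}$ choices for these edges.
The parts of $\cP$ are unions of the $j+1$ components of $T_i-D$, which leaves at most $(j+1)^j\leq(|L|+1)^{2t/\kappa}$ choices for $\cP$.
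$\Box$

\bigskip

The next lemma is needed only for Theorem \ref{main2}.
As in Joos \cite{joos}, we describe a connected set by a sparse dominating subset that contains the vertices with many outside neighbors.
For regular graphs, a bound of the form (\ref{setcount}) is due to Carlson, Davies, Fraiman, Kolla, Potukuchi and Yap \cite{carlson}.

\begin{lemma}\label{count2}
Let $G$ be simple, suppose that $s=\delta\min\{1,h\}\geq1$, and let $z=\Delta^{-130/s}$.
Then $\kappa\geq s$, and for every vertex $v$,
$$\sum_{\mathcal{S}}\prod_{S\in\mathcal{S}}z^{|\partial S|}\leq1,$$
where $\mathcal{S}$ ranges over the families of disjoint small connected sets whose union is connected and contains $v$.
\end{lemma}

\noindent
\textit{Proof:}
Note that $\Delta\geq2$.
If $1\leq|S|\leq\delta$, then $|\partial S|\geq|S|(\delta-|S|+1)\geq\delta$.
If $\delta<|S|\leq n/2$, then $|\partial S|\geq h\delta$.
Hence $\kappa\geq s$.
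We first show that
\begin{align}\label{setcount}
	\left|\left\{S: S\text{ is small and connected},\ v\in S,\ |\partial S|=t\right\}\right|\leq\Delta^{120t/s}.
\end{align}
Let $S$ be such a set, so $t\geq s$ and $|S|\leq t/h$.
Let $S_1$ consist of the vertices of $S$ with more than $\delta/2$ neighbors outside $S$.
Let $S_2$ be a maximal subset of $S\setminus S_1$ whose closed neighborhoods in $G[S]$ are pairwise disjoint.
Then $|S_1|\leq2t/s$ and $|S_2|\leq2|S|/\delta\leq2t/s$,
and every vertex of $S$ is within distance $2$ of $S_1\cup S_2$.
Choose $i$ such that $T_i$ has at most $2t/s$ edges in $\partial S$,
and let $X$ consist of $v$, $S_1\cup S_2$ and the ends of these edges.
Then $|X|\leq9t/s$.

Since $S$ is connected, $X$ is connected in the graph that joins vertices at distance at most $5$.
So $X$ is the set of vertices visited by a walk from $v$ with $\lfloor18t/s\rfloor$ steps, each covering a distance between $0$ and $5$.
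Each step has at most $\Delta^6$ options, which gives at most $\Delta^{108t/s}$ choices for $X$.
There are $\kappa\leq\Delta$ choices for $i$, and at most $2^{|X|}$ choices for $E(T_i)\cap\partial S$, because these edges belong to the forest $T_i[X]$.
Together with $v\in S$ they determine $S$.
This proves (\ref{setcount}).

Let $a_j$ be the maximum over $v$ of the sum in the lemma, restricted to families with at most $j$ members, so $a_0=0$.
If we remove the member $S$ containing $v$, the remaining members fall into families with connected unions,
and these families are attached to $S$ by distinct edges of $\partial S$.
Hence $a_{j-1}\leq1/s$ implies
$$a_j\leq\sum_{t\geq s}\Delta^{120t/s}z^t\left(1+\frac1s\right)^t\leq\sum_{t\geq s}\Delta^{-8t/s}\leq\Delta\sum_{i\geq1}\Delta^{-8i}\leq\frac1s.$$
The lemma follows by induction.
$\Box$

\bigskip

Given a graph $H$, let $\omega_1$ and $\omega_2$ be independent random subsets of $E(H)$, each containing every edge independently with probability $p$.
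The symbols $\PP$ and $\EE$ always refer to such a pair.
A non-empty set of vertices is \textit{solid} if it induces a connected subgraph both in $\omega_1$ and in $\omega_2$.
The union of two intersecting solid sets is solid, so the maximal solid sets partition $V(H)$.
They are known as mutually connected clusters in the theory of interdependent networks \cite{buldyrev}.
Let $N(H)$ be the event that every solid set is a single vertex.

\begin{lemma}\label{nosolid}
If $H$ has at least two vertices and exactly $t$ edges, then
$$\PP[N(H)]\leq x^t\sum_{i\leq2n(H)}\binom ti.$$
\end{lemma}

\noindent
\textit{Proof:}
Let $\mathcal{F}$ be the family of all $\Gamma\subseteq E(H)$ with $(\Gamma,E(H)\setminus\Gamma)\in N(H)$.
For every $(\omega_1,\omega_2)\in N(H)$ there is a $\Gamma\in\mathcal{F}$ with $\omega_1\subseteq\Gamma$ and $\omega_2\cap\Gamma=\emptyset$.
Indeed, $V(H)$ is not solid, so it has a bipartition whose crossing edges avoid one of $\omega_1,\omega_2$.
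We add all crossing edges to the other one and continue recursively on both sides.
For a fixed $\Gamma$, the probability that $\omega_1\subseteq\Gamma$ and $\omega_2\cap\Gamma=\emptyset$ is $x^t$.
It remains to bound $|\mathcal{F}|$.

Consider any $2n(H)-2$ edges, and let $X$ be a minimal set of at least two vertices that spans at least $2|X|-2$ of them.
Every non-empty proper subset $X'$ of $X$ spans at most $2|X'|-2$ of them.
By Theorem \ref{packing}, these edges contain two edge-disjoint trees with vertex set $X$.
No $\Gamma\in\mathcal{F}$ contains the first tree and avoids the second.
Now apply Theorem \ref{vc}.
$\Box$

\section{Results and Proofs}

We write the covariance of two edges as a sum over partitions of $V$ (Lemma \ref{expansion}).
Then we charge every term of the wrong sign to a term of the right sign that belongs to a coarser partition (Lemmas \ref{structure} and \ref{compare}).
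The edge-connectivity pays for this step, except across certain triangles of the quotient, for which we have an exact formula (Lemma \ref{link}).

Fix $p\in(0,1)$ and $q\in[0,1)$.
For a graph $H$ and a set $\omega$ of edges on $V(H)$, let $w(\omega)=w_H(\omega)=q^{k(\omega)-1}$.
This is an increasing function of $\omega$.
If $A$ is a set of two vertices, then $\omega+A$ arises from $\omega$ by adding an edge between them.
For two such sets $A$ and $B$, let
\begin{align*}
	J_H&=w(\omega_1+A)\,w(\omega_2+B)-w(\omega_1)\,w(\omega_2+A+B),\\
	\Phi(H,A,B)&=\frac{1}{1-q}\,\EE\left[J_H\one_{N(H)}\right].
\end{align*}
The two products in $J_H$ are powers of $q$ whose exponents are non-negative and differ by at most one.
Hence
\begin{align}\label{absphi}
	|\Phi(H,A,B)|\leq\PP[N(H)].
\end{align}
If $H$ consists of two vertices and $j\geq0$ edges, then $J_H=(1-q)\one_{\{\omega_1=\emptyset\}}$, and so
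\begin{align}\label{two}
	\Phi(H,A,B)=x^j.
\end{align}

Now fix distinct edges $e$ and $f$ of $G$, let $A$ and $B$ be their sets of ends, and let $G'=G-e-f$.
For $i,j\in\{0,1\}$, let $Z_{ij}$ be the expectation of $w$ on the random subset $\omega_1$ of $E(G')$, with $e$ added if $i=1$ and $f$ added if $j=1$.
Put
$$R=\frac{\EE[J_{G'}]}{1-q}=\frac{Z_{10}Z_{01}-Z_{00}Z_{11}}{1-q}.$$
Under $\mu$, the four states of $(e,f)$ have probabilities proportional to $p^{i+j}x^{2-i-j}Z_{ij}$.
Thus (\ref{nc}) is equivalent to $R\geq0$, and it is strict if and only if $R>0$.

A partition $\cP$ of $V$ is \textit{admissible} if its parts are connected, $e,f\in\partial\cP$, and $G/\cP$ has no cut vertex.
We keep the names $A$ and $B$ for their images in a quotient, and we abbreviate $\Phi(G'/\cP,A,B)$ and $N(G'/\cP)$ by $\Phi(\cP)$ and $N(\cP)$.
A \textit{terminal} of $\cP$ is an end of an edge in $\partial\cP$.
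Let $M(\cP)$ be the event that every part $S$ has a solid subset containing all terminals in $S$.
Finally, let
$$W_\cP(\omega)=\prod_{S\in\cP}w_{G[S]}\big(\omega\cap E(G[S])\big)
\qquad\text{and}\qquad
Y(\cP)=\EE\left[W_\cP(\omega_1)W_\cP(\omega_2)\one_{M(\cP)}\right]>0.$$
Both $M(\cP)$ and $W_\cP$ depend only on the edges inside the parts.
If $M(\cP)$ occurs and $\omega$ agrees with $\omega_1$ or with $\omega_2$ outside $\partial\cP$, then counting components gives
\begin{align}\label{factor}
	w_G(\omega)=W_\cP(\omega)\,w_{G/\cP}(\omega\cap\partial\cP).
\end{align}

The next proof exchanges two independent samples on a random set of edges, a device familiar from disagreement percolation \cite{berg}.

\begin{lemma}\label{expansion}
Let $\pi$ be the random partition of $G'$ into maximal solid sets.
The events $M(\cP)\cap N(\cP)$ with $\cP$ admissible are pairwise disjoint,
and their union is the event that some block of $G/\pi$ contains both $e$ and $f$.
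Moreover,
$$R=\sum_{\cP\text{ admissible}}Y(\cP)\Phi(\cP).$$
\end{lemma}

\noindent
\textit{Proof:}
The image of a solid set in a quotient is solid.
If all parts of the partition are solid, then the preimage of a solid set is solid as well.
Hence $\pi=\pi_0$ holds if and only if all parts of $\pi_0$ are solid and $N(G'/\pi_0)$ occurs.

Suppose that a block $K$ of $G/\pi$ contains $e$ and $f$.
Every component of $G/\pi-E(K)$ contains exactly one vertex of $K$.
These components define an admissible partition $\cP$ of $V$ with $G/\cP=K$, and $M(\cP)\cap N(\cP)$ occurs.
Conversely, suppose that $M(\cP)\cap N(\cP)$ occurs for an admissible $\cP$.
By $N(\cP)$, the partition $\pi$ refines $\cP$.
By $M(\cP)$, the terminals in any part of $\cP$ lie in one part of $\pi$.
So $G/\pi$ arises from $G/\cP$ by attaching a connected graph at each vertex.
Hence $G/\cP$ is the block containing $e$ and $f$, and $\cP$ is the partition described above.
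This proves the first assertion.

By (\ref{factor}), on $M(\cP)$ we have $J_{G'}=W_\cP(\omega_1)W_\cP(\omega_2)J_{G'/\cP}$.
By independence, the event $M(\cP)\cap N(\cP)$ therefore contributes $Y(\cP)\Phi(\cP)$ to $R$.

It remains to show that the other pairs $(\omega_1,\omega_2)$ contribute zero in total.
If $e\notin\partial\pi$, then $J_{G'}=0$.
Otherwise, let $K$ be the block of $G/\pi$ containing $e$, and suppose that $f\notin E(K)$.
Exchange $\omega_1$ and $\omega_2$ on the edges of $K-e$.
A solid set of $G'/\pi$ meets every block of $G/\pi$ in a solid or empty set,
so $N(G'/\pi)$ is the intersection of the corresponding events for the blocks.
Thus the exchange does not change $\pi$, and it is an involution that preserves $\PP$.
Since $w$ is multiplicative over blocks, $J_{G'}$ is the product of
$$w_K(\omega_1+A)\,w_K(\omega_2)-w_K(\omega_1)\,w_K(\omega_2+A),$$
where $\omega_1$ and $\omega_2$ are restricted to $K$, and a factor that does not involve the edges of $K$.
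So the exchange reverses the sign of $J_{G'}$.
$\Box$

\begin{lemma}\label{link}
Let $H$ consist of two graphs $H'$ and $H''$ with exactly one common vertex $c$,
together with $j\geq0$ parallel edges joining $a\in V(H')\setminus\{c\}$ and $b\in V(H'')\setminus\{c\}$.
Then $N(H)$ occurs if and only if $N(H')$ and $N(H'')$ occur and at least one of $\omega_1,\omega_2$ avoids these $j$ edges.
Moreover, for all two-element sets $A'\subseteq V(H')$ and $B'\subseteq V(H'')$,
$$\Phi(H,A',B')=q\,x^j(1-x^j)\,\Phi(H',A',\{a,c\})\,\Phi(H'',\{b,c\},B').$$
\end{lemma}

\noindent
\textit{Proof:}
The three conditions are clearly necessary for $N(H)$.
Suppose that they hold, say with $\omega_2$ avoiding the $j$ edges, and let $X$ be a solid set with $|X|\geq2$.
Then $X$ meets both $H'-c$ and $H''-c$.
As $X$ is connected in $\omega_2$, it contains $c$, and $X\cap V(H')$ and $X\cap V(H'')$ are connected in $\omega_2$.
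At least one of these two sets is also connected in $\omega_1$, since the $j$ edges reduce the number of components by at most one.
This contradicts $N(H')\cap N(H'')$.

For the formula we may assume $q>0$, by continuity.
For $\sigma,\tau\in\{1,2\}$, let $\Psi^{\sigma\tau}$ be the value of $w(\omega_1)w(\omega_2)$ after adding $A'$ to $\omega_\sigma$ and $B'$ to $\omega_\tau$.
The symmetry between $\omega_1$ and $\omega_2$ gives
\begin{align}\label{sym}
	2(1-q)\Phi(H,A',B')=-\sum_{\sigma,\tau}(-1)^{\sigma+\tau}\EE\left[\Psi^{\sigma\tau}\one_{N(H)}\right].
\end{align}
Restrict the pair to $H'$ and add $A'$ to $\omega_\sigma$.
For the resulting pair, let $\Psi_1^\sigma$ be the product of the two values of $w_{H'}$,
and let $\alpha^\sigma_\gamma$ be the indicator that $a$ and $c$ are connected in its $\gamma$-th member.
Define $\Psi_2^\tau$ and $\beta^\tau_\gamma$ in the same way from $H''$, $B'$, $b$ and $c$.
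Let
$$u_\gamma=\sum_\sigma(-1)^\sigma\EE\left[\Psi_1^\sigma\alpha_\gamma^\sigma\one_{N(H')}\right]
\qquad\text{and}\qquad
v_\gamma=\sum_\tau(-1)^\tau\EE\left[\Psi_2^\tau\beta_\gamma^\tau\one_{N(H'')}\right].$$
By symmetry, $u_1=-u_2$, $v_1=-v_2$ and $\sum_\sigma(-1)^\sigma\EE[\Psi_1^\sigma\one_{N(H')}]=0$.
Adding an edge $ac$ to $\omega_\gamma$ multiplies $\Psi_1^\sigma$ by $q^{-1}+(1-q^{-1})\alpha^\sigma_\gamma$.
So (\ref{sym}), applied to $H'$ and likewise to $H''$, yields
$$\Phi(H',A',\{a,c\})=u_2/q\qquad\text{and}\qquad\Phi(H'',\{b,c\},B')=v_2/q.$$

If both $\omega_1$ and $\omega_2$ avoid the $j$ edges, then $\Psi^{\sigma\tau}=\Psi_1^\sigma\Psi_2^\tau$, which contributes zero to (\ref{sym}).
For each $\gamma$, with probability $x^j(1-x^j)$ the $j$ edges are met by $\omega_\gamma$ only, and then
$$\Psi^{\sigma\tau}=\Psi_1^\sigma\Psi_2^\tau\left(q^{-1}+(1-q^{-1})\alpha_\gamma^\sigma\beta_\gamma^\tau\right).$$
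Hence $2(1-q)\Phi(H,A',B')=x^j(1-x^j)(q^{-1}-1)\cdot2u_2v_2$, which is the claimed formula.
$\Box$

\begin{lemma}\label{structure}
For every admissible partition $\cP$ there are an admissible coarsening $\cQ$ with $\Phi(\cQ)\geq0$ and a boundary $D\subseteq\partial\cP$ such that,
with $r=|\cP|-|\cQ|$,
\begin{enumerate}[(i)]
	\item $|D|\geq\kappa r/2$ and $|D\setminus\partial\cQ|\geq|D|/10$, and
	\item every set $D^*$ with $\partial\cQ\subseteq D^*\subseteq\partial\cP$ satisfies
	$$|\Phi(\cP)|\leq\Phi(\cQ)\,|\partial\cP|^{6r}\,x^{|D^*\setminus\partial\cQ|}\,\PP\left[N(G'/\cP-D^*)\right].$$
\end{enumerate}
Furthermore, $\cP$ has an admissible coarsening with two parts.
\end{lemma}

\noindent
\textit{Proof:}
If $|\cP|=2$, take $\cQ=\cP$ and $D=\emptyset$ and use (\ref{two}).
So let $H=G'/\cP$ have at least three vertices.
As $G/\cP$ has no cut vertex, $H$ contains an $A$--$B$ linkage.

\medskip
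\noindent
\textbf{Step 1} (decomposing $H$):

\noindent
Consider the sequences $A=X_0,V_1,X_1,\ldots,V_\ell,X_\ell=B$ of subsets of $V(H)$ such that
$|X_i|=2$, $|V_i|\geq3$, $X_{i-1}\cup X_i\subseteq V_i$, the graph $H$ is the union of the graphs $H[V_i]$, and
$$(V_1\cup\ldots\cup V_i)\cap(V_{i+1}\cup\ldots\cup V_\ell)=X_i\qquad(0<i<\ell).$$
There is one with $\ell=1$, and each of them satisfies $\sum_i(|V_i|-2)=n(H)-2$.
Choose one with $\ell$ maximal.
Let $V_i^-=A\cup V_1\cup\ldots\cup V_{i-1}$ and $V_i^+=V_{i+1}\cup\ldots\cup V_\ell\cup B$.
These sets meet $V_i$ in $X_{i-1}$ and $X_i$, respectively, and they meet each other in $X_{i-1}\cap X_i$.
Every edge of $G/\cP$ lies inside $V_i^-$, $V_i$ or $V_i^+$.
We claim that
\begin{align}\label{prime}
	\text{$X_{i-1}$ and $X_i$ are the only $X_{i-1}$--$X_i$ separators of size at most $2$ in $H[V_i]$.}
\end{align}
Let $X$ be such a separator.
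Every $A$--$B$ path contains an $X_{i-1}$--$X_i$ path of $H[V_i]$, so $|X|=2$.
Let $V'$ be the union of $X$ and the components of $H[V_i]-X$ that meet $X_{i-1}$.
If $X\notin\{X_{i-1},X_i\}$, then replacing $V_i$ by $V',X,(V_i\setminus V')\cup X$ gives a longer sequence.
This proves (\ref{prime}).

Call $V_i$ a \textit{link} if $|V_i|=3$ and $X_{i-1}\neq X_i$, and a \textit{knot} otherwise.
For a link we have $X_{i-1}=\{a,c\}$ and $X_i=\{b,c\}$, and by (\ref{prime}) at least one edge joins $a$ and $b$.
This is the situation of Lemma \ref{link}, with $H'=H[V_i^-]$ and $H''=H[V_i^+]$.

For a knot $V_i$, let $I_i=V_i\setminus(X_{i-1}\cup X_i)$.
Partition $V(H)$ into the single vertices of $I_i$ and the sets $V_i^-$ and $V_i^+$, where we merge these two sets if they intersect.
In each of the cases $|X_{i-1}\cap X_i|\in\{0,1,2\}$ there are at least $\max\{2,|V_i|-2\}$ parts.
So the set $D_i$ of edges of $G/\cP$ between different parts is a boundary in $G$ with $|D_i|\geq\kappa(|V_i|-2)/2$.
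Its edges lie in $H[V_i]$ but neither inside $X_{i-1}$ nor inside $X_i$, so the sets $D_i$ are disjoint.
Their union $D$ is the boundary of the common refinement of these partitions, and
\begin{align}\label{Dlarge}
	|D|\geq\frac\kappa2\sum_{V_i\text{ knot}}(|V_i|-2).
\end{align}

\medskip
\noindent
\textbf{Step 2} (splitting a knot):

\noindent
Let $V_i$ be a knot, and consider an $X_{i-1}$--$X_i$ linkage in $H[V_i]$.
It covers $X_{i-1}\cup X_i$.
Since $G$ is connected, every component of the rest of $H[V_i]$ sends an edge to the linkage.
Add each such component to a path that receives at least half of its outgoing edges.
The result is a \textit{split}, that is, a partition of $V_i$ into two connected classes, each containing one vertex of $X_{i-1}$ and one of $X_i$.
At least half of the edges of $H[V_i]$ with an end outside the linkage lie inside a class.
We claim that for some split at least $|D_i|/10$ edges of $D_i$ lie inside a class.

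Let $D_i'$ consist of the edges of $D_i$ with an end in $I_i$, and let $D_i''=D_i\setminus D_i'$.
Give capacity $2/3$ to the vertices of $I_i$ and capacity $1$ to the other vertices of $V_i$.
By (\ref{prime}), every $X_{i-1}$--$X_i$ separator has capacity at least $2$, so there is a flow of value $2$ from $X_{i-1}$ to $X_i$.
It is a convex combination of integral flows of value $2$ that respect the capacity $1$ at every vertex, and each of these contains a linkage.
Hence there is a random linkage that avoids each vertex of $I_i$ with probability at least $1/3$.
So for some split at least $|D_i'|/6$ edges of $D_i$ lie inside a class.

If $D_i''\neq\emptyset$, then $X_{i-1}$ and $X_i$ are disjoint, and some $a\in X_{i-1}$ and $b\in X_i$ are joined by at least $|D_i''|/4$ edges.
By (\ref{prime}), $\{a,b\}$ is not a separator, so there is a linkage in which one path is an edge $ab$.
For the resulting split at least $|D_i''|/4$ edges of $D_i$ lie inside a class.
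As $\max\{|D_i'|/6,|D_i''|/4\}\geq|D_i|/10$, the claim follows.

\medskip
\noindent
\textbf{Step 3} (the coarsening):

\noindent
Choose such a split for every knot, and let $\cQ$ arise from $\cP$ by contracting all classes of these splits.
Deleting the links from $X_0,V_1,\ldots,V_\ell,X_\ell$ leaves intervals of this sequence, each of which begins and ends with a pair $X_i$.
Let $H_0,\ldots,H_j$ be the subgraphs of $H$ induced by the unions of these intervals, and write $n(H_u)=r_u+2$.
The splits within $H_u$ combine to a partition of $V(H_u)$ into two connected sets that separates the two vertices of every pair $X_i$ in the interval.
At each link, $V_i^-$ and $V_i^+$ have just one common vertex.
So the contraction turns every $H_u$ into a graph on exactly two vertices, and
$$r=\sum_ur_u=\sum_{V_i\text{ knot}}(|V_i|-2).$$
Now (i) follows from (\ref{Dlarge}) and Step 2.

The linkages in the knots and links combine to an $A$--$B$ linkage of $H$.
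Its image forms, together with $e$ and $f$, a Hamilton cycle of $G/\cQ$.
Hence $\cQ$ is admissible.
Contracting the two paths of the image gives an admissible coarsening with two parts.

Let $\Phi(H_u)$ be taken with respect to the first and the last pair of the interval.
We apply Lemma \ref{link} at every link, both in $H$ and in $G'/\cQ$.
With (\ref{two}) we obtain
$$\Phi(\cP)=\theta\prod_u\Phi(H_u)\qquad\text{and}\qquad\Phi(\cQ)=\theta\prod_ux^{|E(H_u)\cap\partial\cQ|}$$
for the same number $\theta\geq0$.
In particular, $\Phi(\cQ)\geq0$.

Let $H_u^*$ be the spanning subgraph of $H_u$ with edge set $E(H_u)\cap D^*$.
The event $N(H_u)$ implies the independent events $N(H_u^*)$ and $N(H_u-D^*)$.
If $r_u\geq1$, then $2n(H_u)\leq6r_u$.
Since $H_u^*$ has fewer than $|\partial\cP|$ edges, (\ref{absphi}) and Lemma \ref{nosolid} give
$$|\Phi(H_u)|\leq|\partial\cP|^{6r_u}\,x^{|E(H_u)\cap D^*|}\,\PP[N(H_u-D^*)].$$
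If $r_u=0$, then $E(H_u)\subseteq\partial\cQ$, and the same bound holds by (\ref{two}).
The edges of $H$ outside the graphs $H_u$ are the edges $ab$ of the links, and they belong to $\partial\cQ$.
So the first part of Lemma \ref{link} shows that $\prod_u\PP[N(H_u-D^*)]=\PP[N(H-D^*)]$.
Multiplying the bounds gives (ii).
$\Box$

\bigskip

Call an admissible partition $\cP$ \textit{negative} if $\Phi(\cP)<0$.
Let $R^-$ be the sum of $Y(\cP)|\Phi(\cP)|$ over the negative partitions, and let $R^+$ be the same sum over the other admissible partitions.
Then $R=R^+-R^-$.
For every negative $\cP$ we fix $\cQ(\cP)$ and $D(\cP)$ as in Lemma \ref{structure}.
Since $\cQ(\cP)\neq\cP$, the boundary $D(\cP)$ is not empty.

We also need to compare the factors $Y$.
If $\cQ$ is an admissible coarsening of an admissible partition $\cP$,
fix a set $F=F(\cP,\cQ)\subseteq\partial\cP\setminus\partial\cQ$ of $|\cP|-|\cQ|$ edges whose contraction turns $G/\cP$ into $G/\cQ$.
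The ends of all edges in $\partial\cP$ are terminals of $\cP$.
Therefore $(\omega_1,\omega_2)\in M(\cP)$ implies
\begin{align}\label{merge}
	(\omega_1\cup F,\omega_2\cup F)\in M(\cQ)\qquad\text{and}\qquad W_\cQ(\omega_i\cup F)=W_\cP(\omega_i)\quad(i=1,2).
\end{align}
For every $F\subseteq E(G')$ and every non-negative function $\psi$, conditioning on $F\subseteq\omega_1\cap\omega_2$ shows that
\begin{align}\label{force}
	\EE[\psi(\omega_1\cup F,\omega_2\cup F)]\leq p^{-2|F|}\,\EE[\psi(\omega_1,\omega_2)].
\end{align}

\begin{lemma}\label{compare}
Let $\cQ$ be admissible with $\Phi(\cQ)\geq0$, let $O\subseteq E\setminus\partial\cQ$ and $L\subseteq E$, and let $\lambda=(|L|+1)/p$.
If $x^\kappa\leq\lambda^{-500}$, then
$$\sum_\cP Y(\cP)|\Phi(\cP)|\leq\frac1{12}\,x^{|O|/2}\,Y(\cQ)\Phi(\cQ),$$
where $\cP$ ranges over the negative partitions with $\cQ(\cP)=\cQ$ and $O\subseteq\partial\cP\subseteq L$.
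\end{lemma}

\noindent
\textit{Proof:}
We may assume that the sum is not empty, so $\lambda\geq3$.
Group the partitions according to $D=D(\cP)$ and $F=F(\cP,\cQ)$.
Consider one group, and let $t=|D|$, $r=|F|$ and $D^*=\partial\cQ\cup D\cup O$.
By Lemma \ref{structure}(i),
$$t\geq\kappa,\qquad r\leq\frac{2t}\kappa\qquad\text{and}\qquad|D^*\setminus\partial\cQ|\geq\max\left\{\frac t{10},|O|\right\}\geq\frac t{20}+\frac{|O|}2.$$
The events $M(\cP)\cap N(G'/\cP-D^*)$ for the partitions $\cP$ in the group are pairwise disjoint.
Indeed, deleting $D^*$ from $\omega_1$ and $\omega_2$ maps such an event into $M(\cP)\cap N(\cP)$, and Lemma \ref{expansion} applies.
Summing over the group and using independence, (\ref{merge}) and (\ref{force}), we obtain
\begin{align*}
	\sum_\cP Y(\cP)\,\PP[N(G'/\cP-D^*)]
	&=\sum_\cP\EE\left[W_\cP(\omega_1)W_\cP(\omega_2)\one_{M(\cP)\cap N(G'/\cP-D^*)}\right]\\
	&\leq\EE\left[W_\cQ(\omega_1\cup F)W_\cQ(\omega_2\cup F)\one_{\{(\omega_1\cup F,\omega_2\cup F)\in M(\cQ)\}}\right]\\
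	&\leq p^{-2r}Y(\cQ).
\end{align*}
By Lemma \ref{structure}(ii), the group contributes at most
$$|L|^{6r}p^{-2r}x^{t/20+|O|/2}\,Y(\cQ)\Phi(\cQ)\leq\lambda^{12t/\kappa}x^{t/20+|O|/2}\,Y(\cQ)\Phi(\cQ).$$
For given $t$ there are at most $\lambda^{5t/\kappa}$ choices for $D$, by Lemma \ref{count1}, and at most $\lambda^{2t/\kappa}$ choices for $F\subseteq L$.
Finally,
$$\sum_{t=\kappa}^{|L|}\lambda^{19t/\kappa}x^{t/20}\leq\sum_{t=\kappa}^{|L|}\lambda^{-6t/\kappa}\leq\lambda^{-5}\leq\frac1{12}.$$
$\Box$

\bigskip

\noindent
\textit{Proof of Theorem \ref{main1}:}
An $A$--$B$ linkage in the quotient by an admissible partition lifts to one in $G'$.
So if $e$ and $f$ lie on no common cycle, then there is no admissible partition, and $R=0$.
If they lie on a common cycle, then the two remaining paths of this cycle extend to an admissible partition with two parts, and $R^+>0$ by (\ref{two}).

Since $1-p\kappa\leq x^\kappa\leq1/2$, we have $p\geq1/(2m)$ and $(m+1)/p\leq m^4$.
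Hence Lemma \ref{compare} applies with $L=E$ and $O=\emptyset$.
Summing over $\cQ$ gives $R^-\leq R^+/12$.
$\Box$

\bigskip

\noindent
\textit{Proof of Theorem \ref{main2}:}
As above, we may assume that $e$ and $f$ lie on a common cycle.
Let $s=\delta\min\{1,h\}$ and $\Lambda=\Delta(\rho+3)\geq6$.
The hypothesis and Lemma \ref{count2} give
$$8\leq s\leq\kappa\leq\Delta\leq\Lambda,\qquad p\geq\frac1\Delta,\qquad h\geq\frac1\Delta\qquad\text{and}\qquad x^s\leq\Lambda^{-12000}.$$
If $\cP$ is admissible, then at most one part is not small.
As $G/\cP$ has no cut vertex, the union of the small parts is connected, and it contains an end of $e$.
The small parts determine $\cP$, and the sizes of their boundaries sum to at most $2|\partial\cP|$.
So by Lemma \ref{count2},
\begin{align}\label{numberP}
	|\{\cP\text{ admissible}:|\partial\cP|\leq t\}|\leq2\Delta^{260t/s}.
\end{align}
Let $t_0=22\Lambda$.
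We distinguish two kinds of negative partitions and show that each kind contributes at most $R^+/4$ to $R^-$.

\medskip
\noindent
\textbf{Case 1} ($|\partial\cP|>t_0$):

\noindent
Let $\cP$ be any admissible partition and $t=|\partial\cP|$.
Then $t\geq s\geq8$ and $|\cP|\leq2t/s$.
By Lemma \ref{nosolid},
$$\PP[N(\cP)]\leq x^{t-2}\sum_{i\leq4t/s}\binom ti\leq x^{3t/4}s^{4t/s}\left(1+\frac1s\right)^t\leq\Delta^{6t/s}x^{3t/4}.$$
Choose $F\subseteq\partial\cP\setminus\{e,f\}$ with $|F|<|\cP|$ such that $F\cup\{e,f\}$ connects all vertices of $G/\cP$.
By (\ref{factor}), on $M(\cP)$ we have $W_\cP(\omega_i)=w_G((\omega_i\cup F)+A+B)$.
So (\ref{force}) gives $Y(\cP)\leq\Delta^{4t/s}Z_{11}^2$.
Note that $\Delta^{271t/s}x^{3t/4}\leq x^{t/2}$ and $1/(1-\sqrt x)\leq2/p\leq2\Delta$.
Together with (\ref{absphi}) and (\ref{numberP}), this yields for every $t_1\geq0$
\begin{align}\label{tail}
	\sum_{|\partial\cP|>t_1}\PP[N(\cP)]\leq2\Delta x^{t_1/2}
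	\qquad\text{and}\qquad
	\sum_{|\partial\cP|>t_1}Y(\cP)|\Phi(\cP)|\leq2\Delta x^{t_1/2}Z_{11}^2.
\end{align}

Next we bound $R^+$ from below.
Let $X$ consist of $A$, $B$ and the vertices of a shortest $A$--$B$ path.
At most $\Lambda$ edges meet $X$, so with probability at least $x^{2\Lambda}$ none of them is in $\omega_1\cup\omega_2$.
Then every vertex of $X$ is a part of $\pi$.
An $A$--$B$ separator of size one in $G/\pi$ would lie on the chosen path, and so it would be such a separator in $G$.
Hence $e$ and $f$ lie in one block of $G/\pi$.
By Lemma \ref{expansion} and (\ref{tail}),
$$\sum_{|\partial\cP|\leq6\Lambda}\PP[M(\cP)]\geq x^{2\Lambda}-2\Delta x^{3\Lambda}\geq\frac{x^{2\Lambda}}2.$$
By (\ref{numberP}), some $\cP$ in this sum satisfies $\PP[M(\cP)]\geq\Delta^{-1562\Lambda/s}x^{2\Lambda}$.
Let $\cQ$ be an admissible coarsening of $\cP$ with two parts.
Since $|\cP|\leq12\Lambda/s$, it follows from (\ref{merge}) and (\ref{force}) that
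$$\PP[M(\cQ)]\geq p^{2|\cP|}\,\PP[M(\cP)]\geq\Delta^{-1586\Lambda/s}x^{2\Lambda}\geq x^{3\Lambda}.$$
The event $M(\cQ)$ is increasing, and on it $W_\cQ(\omega_i)=w_G(\omega_i+A+B)$.
So Harris' inequality gives $Y(\cQ)\geq x^{3\Lambda}Z_{11}^2$.
By (\ref{two}), $\Phi(\cQ)\geq x^{6\Lambda}$, and thus $R^+\geq x^{9\Lambda}Z_{11}^2$.
By (\ref{tail}), the partitions of Case 1 contribute at most
$$2\Delta x^{11\Lambda}Z_{11}^2\leq R^+/4.$$

\medskip
\noindent
\textbf{Case 2} ($|\partial\cP|\leq t_0$):

\noindent
If $n\leq6\Delta t_0$, then $m\leq66\Lambda^3\leq\Lambda^6$, and Theorem \ref{main2} follows directly from Theorem \ref{main1}.
So let $n>6\Delta t_0$.
Fix $\cQ$, and consider a negative $\cP$ with $\cQ(\cP)=\cQ$ and $|\partial\cP|\leq t_0$.
Every small set $S$ satisfies $|S|\leq\Delta|\partial S|$, so the small parts of $\cP$ cover at most $2\Delta t_0<n/3$ vertices.
Let $P_0$ be the remaining part, and let $Q_0\supseteq P_0$ be the largest part of $\cQ$.

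Among the small sets containing $V\setminus Q_0$, fix a set $K$ for which $|\partial K|$ is minimal.
This choice depends only on $\cQ$.
We have $|\partial K|\leq t_0$ and $|K|\leq\Delta t_0$.
Let $U=V\setminus(P_0\cup K)$, let $O$ be the set of edges between $U$ and $V\setminus(K\cup U)$, and let $L$ be the set of edges meeting $K\cup U$.
Then
$$O\subseteq\partial\cP\setminus\partial\cQ\qquad\text{and}\qquad\partial\cP\subseteq L.$$
Since $|K\cup U|\leq3\Delta t_0\leq n/2$, the choice of $K$ gives $|\partial(K\cup U)|\geq|\partial K|$, which means that $|O|\geq|\partial U|/2$.
Moreover, $(|L|+1)/p\leq(3\Delta^2t_0+1)\Delta\leq\Lambda^7$.
By Lemma \ref{compare}, the partitions $\cP$ with given $\cQ$ and $U$ contribute at most
$$\frac1{12}\,x^{|\partial U|/4}\,Y(\cQ)\Phi(\cQ).$$

It remains to sum over $U$.
The set $V\setminus P_0$ is connected, meets $K$, contains $U$ and is contained in $K\cup U$.
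Hence every component of $G[U]$ contains one of the at most $t_0$ vertices outside $K$ that have a neighbor in $K$.
The boundaries of these components partition $\partial U$.
Every small set $S$ has $|\partial S|\geq s$, and so $x^{|\partial S|/4}\leq\Lambda^{-3}z^{|\partial S|}$, with $z$ as in Lemma \ref{count2}.
By that lemma and $t_0\leq\Lambda^3$,
$$\sum_Ux^{|\partial U|/4}\leq\left(1+\Lambda^{-3}\right)^{t_0}<3.$$
Summing over $\cQ$, we see that the partitions of Case 2 contribute at most $R^+/4$.

Altogether, $R\geq R^+/2>0$.
$\Box$

\bigskip

\noindent
\textit{Proof of Corollary \ref{powers}:}
Let $a=n(H)$.
Tillich \cite{til} proved that there is a constant $c=c(H)>0$ such that $|\partial S|\geq c|S|(d-\log_a|S|)$ for all $d$ and all non-empty $S\subseteq V(H^d)$.
Hence $H^d$ satisfies $h\geq c\log_a2$.
Its degrees lie between $d$ and $ad$, its diameter is at most $ad$, and it is $2$-connected for $d\geq2$.
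So Theorem \ref{main2} applies to all pairs of edges if $C_H$ is large enough.
$\Box$

\bigskip

\noindent
\textit{Proof of Corollary \ref{sets}:}
Conditioning $\mu$ on $E_0\subseteq\omega$ gives the random-cluster measure of the graph obtained by contracting $E_0$.
Unless it is a single vertex, this graph has edge-connectivity at least $\kappa$, and it has at most $m$ edges.
By Theorem \ref{main1}, for every edge $g$ the probability $\mu[g\in\omega\mid E_0\subseteq\omega]$ is non-increasing in $E_0\subseteq E\setminus\{g\}$.
Revealing the edges of $E_2$ one at a time proves (i).

For (ii) we may assume that $q>0$ and that the two vertices $u,v$ are distinct.
Add a new edge $e=uv$ to $G$, and let $f\in E$.
As $m+1\leq m^2$, Theorem \ref{main1} applies to $G+e$ and gives $Z_{10}/Z_{00}\geq Z_{11}/Z_{01}$.
Let $\xi$ be the indicator that $u$ and $v$ are connected in $\omega$.
Then $Z_{1j}/Z_{0j}$ is the conditional expectation of $q^{-1}+(1-q^{-1})\xi$ under $\mu_{G,p,q}$, given $\one_{\{f\in\omega\}}=j$.
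Hence $\xi$ and $\one_{\{f\in\omega\}}$ have non-negative covariance.
The derivative of $\mu[\xi=1]$ with respect to $p$ is the sum of these covariances over $f\in E$, divided by $px$.
$\Box$

\bigskip

\noindent
\textit{Proof of Proposition \ref{optimal}:}
Let $G$ be any connected graph, and let $a=2^j-1$.
Form $G_j$ by replacing every edge of $G$ by a \textit{gadget}, which is a path of length $a$ in which each edge is replaced by a bundle of $j$ parallel edges.
Then $G_j$ is $j$-edge-connected and has $jam$ edges, so the assumption applies to $G_j$ for large $j$.

Call a gadget \textit{full} in a subgraph if none of its bundles is empty.
A spanning subgraph of $G_j$ is connected if and only if every gadget has at most one empty bundle
and the full gadgets form a connected spanning subgraph of $G$.
A gadget has $a^a$ full states and $a\cdot a^{a-1}=a^a$ states with exactly one empty bundle.
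So under $\mu_{G_j,1/2,0}$ the set of full gadgets has law $\mu_{G,1/2,0}$, and given this set the gadgets are independent.
A given edge is present with probability $\beta=2^{j-1}/a$ if its gadget is full, and with probability $\beta(1-1/a)$ otherwise.
Hence the covariance of two edges in the gadgets of $e$ and $f$ is $(\beta/a)^2$ times the covariance of $e$ and $f$ in $G$.
$\Box$

\section{Conclusion}
By Theorem \ref{main1}, the random-cluster model with $q<1$ has negatively correlated edges
as soon as independent edge failures destroy each cut with sufficiently small polynomial probability.
For uniform connected subgraphs, Proposition \ref{optimal} shows that the required connectivity cannot be lowered by more than a constant factor without deciding the general conjecture.
It would be interesting to know whether $\kappa\geq(1+\epsilon)\log_2m$ suffices for large $m$.
Our method compares terms that belong to one fixed pair of edges, and it does not give negative association for arbitrary increasing events.

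\end{document}
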